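\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{convention}{Convention}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\intr}{int}

\title{Foliations forcing closed orbits: a shorter proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
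Buckminster and Rosevear determined which $C^2$ finite depth foliations of atoroidal 3-manifolds admit a transverse flow with no closed orbit. We give a shorter proof of their theorem. Closed orbits come from Lefschetz numbers in finite covers, without the theory of endperiodic maps. Flows with no closed orbit come from a smallest closed union of leaves meeting every orbit, together with general position for a graph in a surface. No Smale flows, train tracks or limit junctures are needed.
\end{abstract}

\section{Introduction}

A foliation of a 3-manifold can impose periodic behavior on every flow transverse to it. A Reeb component does so \cite{Nov}. By a theorem of Fuller \cite{Ful}, so does a fibration over the circle whose fiber has nonzero Euler characteristic. Without a foliation there is no such constraint, since closed orbits can be destroyed by Schweitzer's plugs \cite{Sch}.

Buckminster and Rosevear \cite{BR} asked which foliations impose a closed orbit. They found the answer for $C^2$ finite depth foliations of atoroidal manifolds. The purpose of this paper is to simplify their proof.

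\subsection*{Results}

Let $M$ be a closed, connected, oriented, atoroidal 3-manifold. A flow is \defn{aperiodic} if it has no closed orbit, and a cooriented foliation of $M$ \defn{forces closed orbits} if no transverse flow is aperiodic. The remaining terms are defined in Section~\ref{sec:background}.

\begin{mainthm}[Characterization Theorem \cite{BR}]\label{thm:main}
A $C^2$ finite depth foliation $\F$ of $M$ forces closed orbits exactly when at least one of the following holds:
\begin{enumerate}
\item some locally top-depth region of $\F$ is not a topological product;
\item $\F$ is a $C^0$ limit of foliations that have such a region.
\end{enumerate}
When neither holds, some $C^1$ aperiodic flow is transverse to $\F$.
\end{mainthm}

In proving that (2) is sufficient, we do not assume that the approximating foliations are $C^2$ or of finite depth. The approximating foliations constructed for the converse have both properties.

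\subsection*{Historical context}

\subsubsection*{Periodic points}
In \cite{BR}, the closed orbit is found by enlarging and doubling a first return map until it is an atoroidal endperiodic map. One then applies the theory of spun pseudo-Anosov representatives of Landry, Minsky and Taylor \cite{LMT}; see also \cite{CCF,Buc}. We combine two older ideas instead. One is Fuller's argument with Lefschetz numbers, which we apply to an index pair as in Conley theory \cite{FR}. The other is that finite covers detect product sutured manifolds. Friedl and Kim \cite[Section~2.4]{FK} deduce this from a doubling argument of Long and Niblo \cite{LN}, which we reproduce.

\subsubsection*{Finite depth foliations}
Cutting a foliation into foliated products along finitely many leaves goes back to Dippolito \cite{Dip}. The theory of junctures is due to Cantwell and Conlon \cite{CC81,CC88}. The plan of our converse is that of \cite{BR}: where junctures connect one approximates by fibrations, and where they do not one inserts a plug. The approximation in \cite{BR} uses the despinning construction of \cite{Gab,LMT}.

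\subsubsection*{Aperiodic flows}
Mirror-symmetric plugs are due to Wilson \cite{Wil}, and the use of Denjoy flows in them is due to Schweitzer \cite{Sch}. From \cite{BR} we take the idea of placing such a plug transverse to a foliation so that it traps one large disk.

\subsection*{Proof techniques}

If a transverse flow is aperiodic, Lefschetz numbers show that the outgoing boundary of the compact core of a top-depth region is connected in every finite cover. This makes the region a product. The one deep input is the residual finiteness of Haken manifold groups, which is used once.

The converse is simplified in three ways. First, we choose a flow and a closed union of leaves meeting all its orbits, with as few leaves as possible. Minimality gives finitely many mapping tori that together meet every orbit. This replaces the construction of base regions by iterated unshearing.

Second, we compare the junctures in a mapping torus all at once, and not in adjacent pairs. This removes the need for limit junctures and for a bound on relative depth. If the junctures all agree, the foliation there is described by one circle map, and we perturb that map to a periodic one. If two differ, two linear forms on a torus determine where the plug goes.

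Third, a disk meeting every orbit is found by putting a graph in general position. This replaces the $C^0$ density of Smale flows. No result of \cite{BR} is used.

\subsection*{Organization}

Section~\ref{sec:background} collects classical facts and introduces mapping torus regions. Section~\ref{sec:forcing} produces closed orbits. Section~\ref{sec:plugs} inserts plugs, and Section~\ref{sec:junctures} constructs the approximating fibrations. Section~\ref{sec:flows} chooses the initial flow and proves Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

\subsection{Foliations and flows}

Foliations are cooriented and have $C^1$ leaves tangent to a continuous plane field. By $C^0$ convergence we mean uniform convergence of plane fields. Requiring smooth leaves would not change condition (2), since leaves can be smoothed by an isotopy that moves the plane field arbitrarily little \cite{KR}. A flow is generated by a nowhere zero, continuous, uniquely integrable vector field, and it is $C^k$ if that field is. Transverse flows are positively transverse.

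A compact leaf has \defn{depth} $0$. A leaf $L$ has depth $k\geq1$ if the greatest depth of a leaf in $\overline L\setminus L$ is $k-1$. A foliation has \defn{finite depth} if all its leaves have depths and these are bounded.

\begin{convention}
The letter $\G$ denotes any foliation of $M$. The letter $\F$ denotes a finite depth foliation with a $C^2$ atlas and, as in \cite{BR}, smooth leaves. We fix a smooth nondecreasing function $\lambda\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.
\end{convention}

A set is \defn{saturated} if it is a union of leaves. Transversality and the compactness of $M$ give the following.

\begin{observation}\label{obs}
If an orbit of a transverse flow meets a leaf, then nearby orbits of nearby flows meet that leaf at nearby points and times. So a saturated set that meets every orbit meets every sufficiently long orbit segment, and it continues to do so for nearby flows.
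\end{observation}

\subsection{Saturated sets}

A \defn{region} is a nonempty, connected, open saturated set $U$. Its completion $\wh U$ in the path metric is a manifold bounded by leaves. A transverse flow $\phi$ enters along $\partial_-\wh U$ and exits along $\partial_+\wh U$. The region is \defn{locally top-depth} if its leaves share one finite depth, which exceeds the depth of every leaf in $\overline U\setminus U$.

As in the proofs of \cite{BR}, $U$ is a \defn{(topological) product} if $\wh U\cong R\times[0,1]$ for a boundary leaf $R$. We say that $\phi$ \defn{crosses} $U$ if no orbit is contained in $U$. By Observation~\ref{obs}, the orbit segments in $\wh U$ are then the fibers of a product structure.

\begin{theorem}[Dippolito \cite{Dip}; see {\cite[Section 5.2]{CaCo}} and \cite{HH}]\label{thm:octopus}
For every region $U$ and transverse flow, $\wh U$ is the union of a compact connected submanifold $N$, the \defn{nucleus}, and finitely many disjoint \defn{arms}. Each arm is a product $B\times[0,1]$ with $B$ connected and noncompact. It meets $N$ in $\partial B\times[0,1]$, and its interval fibers are orbit segments from $\partial_-\wh U$ to $\partial_+\wh U$.
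\end{theorem}

We write $\partial_\pm N=N\cap\partial_\pm\wh U$.

\begin{theorem}[Reeb, Novikov, Goodman; see \cite{CaCo,Nov,Sol,Goo}]\label{thm:novikov}
If one leaf of $\G$ is a sphere, then all are. If $\G$ has no Reeb component, then every leaf is $\pi_1$-injective. A leaf that meets no closed transversal is a torus.
\end{theorem}

Since $M$ is atoroidal, in the absence of Reeb components every leaf meets a closed transversal. In that case $\partial_+\wh U$ and $\partial_-\wh U$ are both nonempty for every region $U\neq M$.

\begin{theorem}[Cantwell--Conlon \cite{CC81,CC88}; see {\cite[Chapter 8]{CaCo}}]\label{thm:cc}
The closure of a leaf of $\F$ is a finite union of leaves. Suppose a leaf of depth $k+1$ meets a one-sided transversal to a leaf $L$ of depth $k$ in a sequence converging to $L$. Then holonomy along each loop in $L$ shifts the tail of this sequence by an integer, and the resulting class in $H^1(L;\Z)$ has a compactly supported representative.
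\end{theorem}

\subsection{Mapping torus regions}

Fix a flow $\phi$ transverse to $\G$.

\begin{definition}
A region $U$ is a \defn{mapping torus region} with \defn{fiber} $L$ if $L\subset U$ is a leaf and $U\setminus L$ is a region crossed by $\phi$, both of whose boundary leaves are $L$.
\end{definition}

Such a $U$ is the mapping torus of the first return map $f\colon L\to L$. Every orbit of $\phi|_U$ meets $L$ infinitely often in both directions, although it may leave $U$ in finite time. It also meets every other leaf of $U$, because $U$ cut along $L$ is a foliated interval bundle.

A short orbit segment through a point of $\overline U\setminus U$ meets $U$, so it contains an endpoint of an orbit of $\phi|_U$. This endpoint lies on a boundary leaf of $U$ and is a limit of points of $L$. Hence
\begin{equation}\label{eq:frontier}
\overline L\setminus L=\overline U\setminus U=\text{the closure of the union of the boundary leaves of }U.
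\end{equation}

The next lemma supplies the mapping torus regions for both directions of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:minimal}
Let $Z$ be a closed saturated set that meets every orbit. Let $L\subset Z$ be a leaf such that $Z\setminus L$ is closed and misses some orbit. Then $L$ is the fiber of a mapping torus region $U$, and $U\setminus L$ is a component of $M\setminus Z$.
\end{lemma}

\begin{proof}
The leaf $L$ is open in $Z$. It is therefore locally closed in $M$, hence embedded and isolated in $Z$. The component $V$ of $M\setminus Z$ on its positive side is crossed by $\phi$, with negative boundary leaf $L$. An orbit missing $Z\setminus L$ meets $L$, runs through $V$, and next meets $Z$ in $L$. So the positive boundary leaf of $V$ is also $L$, and we take $U=V\cup L$.
\end{proof}

\subsection{Gaps and junctures}\label{sec:gaps}

Now let $\phi$ be a smooth flow transverse to $\F$, and let $U$ be a mapping torus region with fiber $L$. Put $G=\pi_1L$. The universal cover of $U$ has $C^2$ coordinates $(y,x)\in\wt L\times\R$ in which leaves are horizontal and orbits are vertical. The group $\pi_1U=G\rtimes\langle t\rangle$ acts diagonally. We normalize $x$ so that $L$ lifts to $\wt L\times\Z$ and $t(x)=x+1$. Then $G$ fixes $\Z$ pointwise, and $f_*(\gamma)=t^{-1}\gamma t$.

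A \defn{gap} of $U$ is a component $J$ of the complement in $\R$ of the fixed set of $G$. It determines a region $U_J=(\wt L\times J)/G$ inside $U$.

If there are no gaps, we call $U$ \defn{fibered}. Its leaves are then the fibers of the $C^2$ fibration $x\colon U\to\R/\Z$. Applying \eqref{eq:frontier} to each leaf shows that a fibered region is locally top-depth.

\begin{lemma}\label{lem:gaps}
For each gap $J$, the region $U_J$ is a mapping torus region whose fiber has depth one more than $L$. This fiber corresponds to an increasing sequence $(x_n)_{n\in\Z}$ in $J$, and
\[
\gamma x_n=x_{n+j_J(\gamma)}\qquad(\gamma\in G)
\]
for a surjective, compactly supported class $j_J\colon G\to\Z$.
\end{lemma}

\begin{proof}
A leaf $F$ of least depth in $U_J$ is closed in $U_J$, so it corresponds to a closed $G$-orbit in $J$. This orbit is countable, so it has an isolated point and is therefore discrete. It has no largest or smallest element, since $G$ fixes no point of $J$. This gives $(x_n)$ and $j_J$. The piece $(\wt L\times[x_0,x_1])/\ker j_J$ exhibits $U_J$ as a mapping torus region with fiber $F$.

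The boundary leaves of $U_J$ correspond to fixed points of $G$. So they are fibers of $U$, identified with $L$ by the flow. By \eqref{eq:frontier} they have the same depth as $L$, and $F$ has depth one more. Theorem~\ref{thm:cc} now shows that $j_J$ is compactly supported.
\end{proof}

We call $j_J$ the \defn{juncture} of $J$. The translate $J+1$ is also a gap, and $j_{J+1}=f^*j_J$. The region $U_J$ is fibered exactly when $\ker j_J$ acts trivially on $J$.

\begin{definition}
A mapping torus region $W$ is \defn{shallow} if it has a gap and $W_J$ is fibered for every gap $J$. Borrowing a term from \cite{BR}, we say that its \defn{junctures connect} if $j_J$ is the same for all gaps $J\subset\R$.
\end{definition}

Both properties depend only on the action of $G$ on the leaf space $\R$, and not on the flow. Passing to the region of a gap raises the depth of the fiber, so it can be repeated only boundedly often. Hence \emph{every mapping torus region is fibered or contains a shallow region.}

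\section{Forcing closed orbits}\label{sec:forcing}

\subsection{Overview}

This section proves the following, which gives the sufficiency in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:forcing}
If an aperiodic flow is transverse to $\G$, then every locally top-depth region of $\G$ is a product.
\end{theorem}

We use two facts about a compact, connected, orientable, irreducible 3-manifold $N$ with nonempty boundary. First, $\pi_1N$ is residually finite \cite{Hem87}. Second, suppose $R\subset\partial N$ is a compact connected surface other than a sphere, and $\pi_1R\to\pi_1N$ is an isomorphism. Then $(N,R)\cong(R\times[0,1],R\times\{1\})$. This is Stallings' product theorem \cite[Theorem~10.2]{Hem76}; when $R$ is a disk, it holds because $N$ is a ball.

\subsection{Lefschetz numbers}

Let $U$ be a mapping torus region for $\phi$ with fiber $L$. Let $N'$ be a connected finite cover of a nucleus $N$ of $U$, with the lifted flow. Let $F\subset N'$ be the preimage of $L\cap N$, and let $f\colon F\to F$ be its first return map. Write $F_+\subset F$ for the open set of points whose forward orbits reach $\partial_+N'$. Homology has rational coefficients.

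\begin{lemma}\label{lem:lefschetz}
If $\phi$ is aperiodic, then $H_*(F,F_+)$ is finite-dimensional and has Euler characteristic zero.
\end{lemma}

\begin{proof}
The times $T_\pm\colon N'\to[0,\infty]$ needed to flow forward to $\partial_+N'$ and backward to $\partial_-N'$ are continuous. Consider the closed subsets $E_0=\{T_+\leq1\}$ and $B_0=\{T_-\geq1\}$ of $F$. The map $f$ sends each into its own interior. In a fine locally finite triangulation of $F$, choose subcomplexes $E$ and $B$ with
\[
E_0\subset E\subset\intr f^{-1}(E_0),\qquad f(B_0)\subset\intr B\subset B\subset B_0.
\]
Put $P=E\cup B$. Then $f$ sends $E$ and $P$ into their interiors. The set $P\setminus E$ lies in the compact set $F\cap\{T_+\geq1,\ T_-\geq1\}$, so $P/E$ is a finite complex. (If $E$ is empty, $P/E$ means $P$ with a disjoint base point.)

For $n\geq1$, the map induced by $f^n$ on $P/E$ is constant near the base point and has no other fixed point. The Lefschetz--Hopf theorem gives
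\[
\sum_i(-1)^i\operatorname{tr}\bigl(f_*^n\mid H_i(P,E)\bigr)=0\qquad\text{for all }n\geq1.
\]
So the nonzero eigenvalues of $f_*$ in even degrees agree, with multiplicity, with those in odd degrees.

If $z\in F_+$ then $T_+(f^nz)\to0$, and otherwise $T_-(f^nz)\to\infty$. So the pairs $(f^{-n}P,f^{-n}E)$ exhaust $(F,F_+)$. Thus $H_*(F,F_+)$ is the direct limit of $H_*(P,E)$ under $f_*$. In each degree, its dimension is the number of nonzero eigenvalues of $f_*$.
\end{proof}

\begin{lemma}\label{lem:connected}
If $\phi$ is aperiodic and $\partial_+N$ and $\partial_-N$ are both nonempty, then $\partial_+N'$ is connected.
\end{lemma}

\begin{proof}
Let $N''\to N'$ be the $\Z$-cover dual to $F$, which may be disconnected. Projection along orbits is a homotopy equivalence $N''\to F$ that carries $\partial_+N''$ homeomorphically onto $F_+$. So $H_*(F,F_+)=H_*(N'',\partial_+N'')$.

Since $\partial_\pm N'$ are both nonempty, $N'$ is built on $\partial_+N'$ with 1-handles and 2-handles only. Hence the homology above lies in degrees $1$ and $2$, and $H_2$ is a submodule of a free $\Q[t^{\pm1}]$-module. Being finite-dimensional, $H_2$ vanishes. By Lemma~\ref{lem:lefschetz}, so does $H_1$. Thus a component of $N''$ has connected positive boundary, and this boundary covers all of $\partial_+N'$.
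\end{proof}

\subsection{Proof of Theorem \ref{thm:forcing}}

\begin{proof}
Let $\phi$ be aperiodic and transverse to $\G$, and let $U$ be locally top-depth. We may assume that $\phi$ does not cross $U$.

Every leaf of $U$ is closed in $U$. By Observation~\ref{obs}, we can add finitely many leaves of $U$ to $M\setminus U$ and obtain a closed set meeting every orbit. Add as few as possible; at least one leaf $L$ is needed. By Lemma~\ref{lem:minimal}, $L$ is the fiber of a mapping torus region contained in $U$. By \eqref{eq:frontier} this region is closed in $U$, so it equals $U$.

If $U=M$, then $\chi(L)=0$ by Lemma~\ref{lem:lefschetz}, and $M$ is a torus bundle. So $U\neq M$. Then $L$ is noncompact, and so no leaf is a sphere.

The foliation also has no Reeb component. Indeed, the interior of one would be a locally top-depth region that is not crossed, hence a mapping torus region with fiber $\R^2$. After possibly reversing the flow and the coorientation, we would have $(F,F_+)=(\R^2,\varnothing)$, contrary to Lemma~\ref{lem:lefschetz}.

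Let $N$ be a nucleus of $U$ and put $R=\partial_+N$. By Theorem~\ref{thm:novikov}, $\partial_\pm N$ are both nonempty. By Lemma~\ref{lem:connected}, $R$ is connected and has connected preimage in every connected finite cover of $N$. The surface $R$ is $\pi_1$-injective in its leaf, because its complementary pieces are noncompact. It is therefore $\pi_1$-injective in $M$, and so in $N$. The interior of $N$ is the mapping torus of an open subset of $L$. So it is covered by $\R^3$, and $N$ is irreducible.

Put $\Gamma=\pi_1N$ and $H=\pi_1R$, and suppose $g\in\Gamma\setminus H$. We argue as in \cite{LN}. The double of $N$ along $R$ is irreducible with nonempty boundary, so its group $\Gamma*_H\Gamma$ is residually finite. The involution $\iota$ exchanging the factors moves $g$. Choose a homomorphism $\rho$ to a finite group with $\rho(g)\neq\rho(\iota g)$. Then
\[
\{\gamma\in\Gamma:\rho(\gamma)=\rho(\iota\gamma)\}
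\]
is a proper finite index subgroup of $\Gamma$ containing $H$. The surface $R$ lifts to the corresponding cover, so its preimage there is disconnected. This is a contradiction.

Thus $H=\Gamma$, and $N\cong R\times[0,1]$ by Stallings' theorem. The annuli along which the arms are attached form a collar of $\partial R$ in the rest of $\partial N$, so we may take them to be $\partial R\times[0,1]$. Attaching the arms gives $\wh U\cong\partial_+\wh U\times[0,1]$.
\end{proof}

\section{Plugs and breaking closed orbits}\label{sec:plugs}

\subsection{Overview}

In this section and the next, $\phi$ is a smooth flow transverse to $\F$, and $W$ is a shallow region with fiber $L$. We use the notation of Section~\ref{sec:gaps} for $W$.

\begin{proposition}[Plug insertion]\label{prop:plug}
Suppose the junctures of $W$ do not connect, and let $C\subset L$ be a closed disk. Then $\phi$ can be changed inside a compact flow box $P\subset W$ to a $C^1$ flow transverse to $\F$ such that:
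\begin{enumerate}
\item[(a)] no closed orbit lies in $P$;
\item[(b)] an orbit that enters $P$ and leaves again exits at the same point as the $\phi$-orbit of its entry point;
\item[(c)] every $\phi$-orbit meeting $C$ enters $P$ at some point whose new forward orbit stays in $P$.
\end{enumerate}
\end{proposition}

\subsection{A Denjoy field}

Denjoy constructed a $C^1$ circle diffeomorphism with no periodic point and with a wandering interval $I$; see \cite[Section~12.2]{KH}. Choose a lift $d\colon\R\to\R$ with $d>\id$. Give the torus $\R^2/\Z^2$ coordinates $(\xi,\eta)$. The curves
\[
\xi\mapsto\bigl(\xi,\ (1-\lambda(\xi))\eta_0+\lambda(\xi)d(\eta_0)\bigr),\qquad0\leq\xi\leq1,
\]
are trajectories of an aperiodic $C^1$ vector field
\[
Y=\partial_\xi+v\,\partial_\eta,\qquad v\geq0.
\]
Let $O$ be the open set swept out by the orbits through one open half of $I$, and let $K$ be its complement. Then $K$ is compact and invariant. It has nonempty interior, because it contains the orbits through the other half of $I$. Let $S$ be the torus minus a small open disk whose closure lies in $O$.

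\subsection{Proof of the plug insertion proposition}

\begin{proof}
The set of gaps is invariant under translation by $1$. Since the junctures do not all agree, there are gaps $J_1<J_2\leq J_1+1$ with different junctures $j_1$ and $j_2$.

\emph{The punctured torus.} Both junctures are surjective, so neither is a positive multiple of the other. Hence some $c\in H_1(L;\Z)$ satisfies $j_1(c)<0<j_2(c)$. Take a compact connected subsurface that carries $c$ and contains the supports of $j_1$ and $j_2$ in its interior. Both classes extend to the closed surface obtained by capping off its boundary. There $c$ is a positive multiple of the class of a nonseparating simple closed curve $\alpha$. Choose a simple closed curve $\beta$ crossing $\alpha$ once, with both curves avoiding the caps. After twisting $\beta$ enough times along $\alpha$, the class $j_1$ is negative and $j_2$ is positive on both curves.

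Identify $S$ with a regular neighborhood of $\alpha\cup\beta$ in $L$, so that the classes of the two coordinate circles become $[\alpha]$ and $[\beta]$. Any two closed disks in $L$ are ambient isotopic, so after isotoping this embedding we have $C\subset K$. The linear maps
\[
q_i=j_i(\alpha)\,\xi+j_i(\beta)\,\eta\colon S\to\R/\Z
\]
represent $j_i|_S$ and satisfy $dq_1(Y)<0<dq_2(Y)$.

\emph{The flow box.} We work in the cover $(\wt L\times\R)/G$ of $W$, whose orbit space is $L$. Put $V_i=(\wt L\times J_i)/G$. Since $W$ is shallow, the leaves of $V_i$ are the fibers of a $C^2$ map $p_i\colon V_i\to\R/\Z$ representing $j_i$. On each orbit in $V_i$, this map is an increasing universal covering. Since $q_i$ represents the same class, the solutions of $p_i=q_i$ form a bi-infinite stack of disjoint $C^2$ sections over $S$. Choose one section $\Sigma_i\subset V_i$ for each $i$. On $\Sigma_2$ the lift of $Y$ is positively transverse to $\F$, and on $\Sigma_1$ the lift of $-Y$ is.

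Consider the box formed by the orbit segments from $\Sigma_1$ to $\Sigma_2$. If $J_2\neq J_1+1$, it lies in $\{\inf J_1<x<\inf J_1+1\}$, so it embeds in $W$. If $J_2=J_1+1$, choose $\Sigma_2$ so low in its stack that the box misses the compact set $t\Sigma_1\subset V_2$. The box is then disjoint from its translates, and again it embeds.

Extend the box slightly at both ends to get $P\subset W$. Choose $C^2$ coordinates $(z,s)\in S\times[-2,2]$ on $P$ in which the orbits are vertical, $\Sigma_1=\{s=-1\}$ and $\Sigma_2=\{s=1\}$.

\emph{The plug.} Choose a smooth function $\kappa\colon P\to[-1,1]$ that is odd in $s$, is nonnegative for $s>0$, and equals $1$ exactly on $K\times\{1\}$. Take its support in the interior of $P$, so close to $\Sigma_1\cup\Sigma_2$ that $\kappa Y$ is positively transverse to $\F$ wherever $\kappa\neq0$. Then
\[
X'=(1-|\kappa|)\,\partial_s+\kappa Y
\]
is $C^1$ and positively transverse to $\F$. The generator of $\phi$ in $P$ is $a\,\partial_s$ for a positive $C^1$ function $a$, and we replace it by $aX'$.

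The coordinate $s$ is nondecreasing along orbits. A closed orbit in $P$ would therefore lie in $K\times\{\pm1\}$ and be a closed orbit of $\pm Y$. This proves (a). The reflection $s\mapsto-s$ takes $X'$ to $-X'$, which proves (b). An orbit entering over $K$ stays over $K$ and cannot reach the invariant set $K\times\{-1\}$. Since $C\subset K$, this proves (c).
\end{proof}

\section{Connecting junctures and approximation by fibrations}\label{sec:junctures}

\subsection{Overview}

We now treat the shallow regions to which Proposition~\ref{prop:plug} does not apply.

\begin{proposition}\label{prop:approx}
Suppose the junctures of $W$ connect. Then $W$ is not a product, and $\F$ is a $C^0$ limit of $C^2$ finite depth foliations in which $W$ is a locally top-depth region.
\end{proposition}

The tangent planes of a suspension depend on the values of its holonomy and not on its derivative. So it will be enough to approximate a circle map uniformly by periodic ones.

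\subsection{Closing up a circle map}

\begin{lemma}\label{lem:circle}
Let $h\geq\id$ be a homeomorphism of $\R$ with $h(0)=0$ and $h(x+1)=h(x)+1$. For every $\delta>0$ there are an integer $n\geq1$ and a smooth diffeomorphism $\psi$ of $\R$, with $\psi(x+1)=\psi(x)+n$, such that the map $g(x)=\psi^{-1}(\psi(x)+1)$ satisfies $|g-h|<2\delta$.
\end{lemma}

\begin{proof}
Fix $n>1/\delta$ and write $h_\varepsilon=h+\varepsilon$. We have $h_0^n(0)=0$ and $h_\delta^n(0)>1$, so $h_\varepsilon^n(0)=1$ for some $\varepsilon\in(0,\delta)$. Put $b=h_\varepsilon^{n-1}(0)$. Define $\psi(x)=x/\varepsilon$ on $[0,\varepsilon]$. Extend $\psi$ to $[0,1]$ by the rule $\psi\circ h_\varepsilon=\psi+1$, and then to $\R$ by $\psi(x+1)=\psi(x)+n$.

The resulting $g$ equals $h_\varepsilon$ on $[0,b]$, and both maps send $[b,1]$ onto $[1,1+\varepsilon]$. So $|g-h|\leq2\varepsilon<2\delta$. The strict inequality survives a small smoothing of $\psi$.
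\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

\begin{proof}
Let $j$ be the common juncture. Since $j_{J+1}=f^*j_J$, we have $f^*j=j$.

\emph{The region is not a product.} If it were, every loop in $L$ would be homotopic in $\wh W$ into a boundary leaf, say a positive one. Lift the homotopy to the cyclic cover dual to $L$ and project along orbits. This homotopes the loop within $L$ to a loop $\gamma$ all of whose points flow out of $W$. The iterates $f^m(\gamma)$ leave every compact subset of $L$, so $j(\gamma)=j(f^m\gamma)=0$ for large $m$. Thus $j=0$, which is false.

\emph{An angular coordinate.} The group $\ker j$ acts trivially on every gap, and hence on $\R$. Choose $\sigma\in G$ with $j(\sigma)=1$. It acts on $\R$ by a $C^2$ diffeomorphism $h\geq\id$ fixing $0$. Since $f^*j=j$, the space $(\wt L/\ker j)\times\R$ is a regular cover of $W$ with deck group $\langle\sigma,t\rangle\cong\Z^2$. In particular $h(x+1)=h(x)+1$. We work in this cover.

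Represent $j$ by a compactly supported closed 1-form on $L$, and let $\theta_0$ be a primitive of its pullback. Put $\theta_1=\theta_0\circ t^{-1}$. Both functions are constant along orbits and satisfy $\theta_i\circ\sigma=\theta_i+1$. Choose a compact subsurface $L_0\subset L$ whose interior contains the supports of $d\theta_0$ and $d\theta_1$.

Regard $W$ cut along $L$ as an interval bundle over $L$, and let $Q$ be its compact part over $L_0$. The rest consists of finitely many \emph{outer pieces}, each adjacent to $Q$. They are trivially foliated, because $j$ vanishes on them. Choose a $C^2$ function $\mu$ on the bundle that is $0$ near the bottom, is $1$ near the top, and depends only on the height in each outer piece. Set
\[
\theta=(1-\mu)\theta_0+\mu\theta_1\qquad\text{for }0\leq x\leq1.
\]
This extends to a $C^2$ function on the cover with $\theta\circ t=\theta$ and $\theta\circ\sigma=\theta+1$. Over the outer pieces it is locally constant along leaves.

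\emph{The fibration.} Given $\delta>0$, take $n$, $\psi$ and $g$ from Lemma~\ref{lem:circle}. For $0\leq s\leq1$ put
\[
k_s=(1-\lambda(s))\,\id+\lambda(s)\,h\circ g^{-1},\qquad\Psi(s,x)=\psi\bigl(k_s^{-1}(x)\bigr).
\]
Then $\Psi(1,h(x))=\psi(g(x))=\Psi(0,x)+1$. So $\Psi$ extends to a $C^2$ function on $\R^2$ with
\[
\Psi(s+1,h(x))=\Psi(s,x)+1,\qquad\Psi(s,x+1)=\Psi(s,x)+n,\qquad\Psi_x>0.
\]
Over $0\leq s\leq1$ its level curves are the graphs $s\mapsto k_s(x)$, so there $|\Psi_s/\Psi_x|\leq2\delta\max\lambda'$.

The function $\Psi(\theta,x)$ descends to a map $\Phi\colon W\to\R/\Z$, and
\[
d\Phi=\Psi_x\Bigl(dx+\frac{\Psi_s}{\Psi_x}\,d\theta\Bigr).
\]
The lifts of points of $Q$ with $0\leq\theta\leq1$ and $0\leq x\leq1$ form a compact set. It maps onto $Q$ and does not depend on $\delta$. Hence $\ker d\Phi\to T\F$ uniformly on $Q$ as $\delta\to0$, and for small $\delta$ the derivative of $\Phi$ along $\phi$ is positive on $Q$. On an outer piece, $\Phi$ depends only on the height. Its derivative is positive there too, since the piece is adjacent to $Q$.

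By the compactness of $Q$, it follows that $\Phi$ increases by at least a fixed amount between consecutive returns to $L$. So $\Phi$ is a universal covering on each orbit of $\phi|_W$, and it is a fibration. Its fibers are connected because $\Phi_*(\sigma)=1$. They agree with the leaves of $\F$ outside the compact set $Q\subset W$.

Replacing $\F|_W$ by these fibers therefore gives a $C^2$ foliation of $M$, which tends to $\F$ as $\delta\to0$. By \eqref{eq:frontier}, each new leaf has the same depth as $L$. So the new foliation has finite depth, and $W$ is a locally top-depth region of it.
\end{proof}

\section{Constructing aperiodic flows}\label{sec:flows}

Before inserting plugs we adjust the flow twice. We first remove the orbits contained in fibered product regions. We then arrange that finitely many disks meet every orbit.

\subsection{Product regions}

The next lemma is of a familiar kind; compare the isotopy classification in \cite{CC99}. In \cite{BR} the existence of flows crossing product regions is taken as known. We include a proof for completeness. It uses the following theorems of Nielsen and Baer on connected orientable surfaces without boundary.

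\begin{itemize}
\item[(N)] A proper homotopy equivalence that is a diffeomorphism over the complement of a compact set is homotopic, with compact support, to a diffeomorphism.
\item[(B)] Diffeomorphisms that are homotopic with compact support are smoothly isotopic with compact support.
\end{itemize}

On restricting to a large compact subsurface, these become the usual statements relative to the boundary; see \cite[Theorem~13.1]{Hem76}, \cite{Eps} and \cite[Section~1.4]{FM}.

\begin{lemma}\label{lem:product}
Suppose $\F$ has no Reeb component. Let $U$ be a fibered region for a smooth transverse flow $\phi$. If $U$ is a product, then it is crossed by a transverse $C^1$ flow that agrees with $\phi$ outside a compact subset of $U$.
\end{lemma}

\begin{proof}
Let $p\colon U\to\R/\Z$ be the fibration, with fiber $L=p^{-1}(0)$ and return map $f$. By Theorem~\ref{thm:novikov}, the two boundary leaves of $U$ are $R=\partial_+\wh U$ and $R_-=\partial_-\wh U$, and neither is a sphere.

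The inclusion into $\wh U$ of the union of $R$ and the arms is a homotopy equivalence. So there is a retraction $r\colon\wh U\to R$ that is constant on the orbit segments in the arms. By (N), after a compactly supported homotopy and an enlargement of the nucleus $N$, we may assume that $r|_{R_-}$ is a diffeomorphism. We may also make $r$ constant along orbits in collars of $\partial_\pm N$. Then $r$ is locally constant along orbits outside a compact set $Q\subset U$.

Since $r$ is a homotopy equivalence, we can write $p=q\circ r+u$ with $q\colon R\to\R/\Z$ smooth and $u\colon U\to\R$ continuous. Consider
\[
H=(r,u)\colon U\to R\times\R.
\]
It sends the orbits in the arms bijectively to the vertical lines over the closure of $R\setminus\partial_+N$. It sends the orbits in the two collars bijectively to upward and downward vertical rays over $\partial_+N$. So $H$ is proper, and it is a diffeomorphism over the complement of a compact set.

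The fiber $L$ is the preimage under $H$ of
\[
R'=\{(y,s):q(y)+s=0\text{ in }\R/\Z\}.
\]
This is the infinite cyclic cover of $R$ with group $r_*\pi_1L$, and its deck group is generated by $\tau(y,s)=(y,s+1)$. By (N), the map $H\colon L\to R'$ is homotopic with compact support to a diffeomorphism $e$.

For $z\in L$ and $0\leq s\leq1$, let $z_s$ be the point on the orbit of $z$ at which $p$ has increased by $s$. Then $H(z_s)+(0,1-s)$ is a path in $R'$ from $\tau H(z)$ to $H(f(z))$. The path is constant unless the orbit segment meets $Q$. Hence $f$ and $e^{-1}\tau e$ are homotopic with compact support, and by (B) they are isotopic with compact support.

Add to the generator of $\phi$ a compactly supported vector field, tangent to the fibers of $p$, that realizes this isotopy. The new flow is transverse to $\F$ and has return map $e^{-1}\tau e$. By Observation~\ref{obs}, an orbit contained in $U$ would have compact closure in $U$. This is impossible, since every orbit of $\tau$ leaves every compact set.
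\end{proof}

\subsection{Disks meeting every orbit}

\begin{lemma}\label{lem:disks}
Let $W_1,\dots,W_m$ be disjoint mapping torus regions for a smooth flow $\phi$ transverse to $\F$. Suppose every orbit meets one of their fibers $L_1,\dots,L_m$. Then there are closed disks $C_i\subset L_i$ and a small smooth perturbation of $\phi$ such that every orbit meets some $C_i$. Each $W_i$ remains a mapping torus region with fiber $L_i$.
\end{lemma}

\begin{proof}
A small, smooth, compactly supported change in the return map of $L_i$ is realized by a small change of $\phi$ in a flow box in $W_i$ just above $L_i$. We use only such perturbations. By Observation~\ref{obs}, there are compact sets $K_i\subset L_i$ whose union meets every orbit of every nearby flow.

Fix $i$ and let $f$ be the return map of $L_i$. Smoothly triangulate a compact subsurface whose interior contains $f^{-1}(K_i)\cup K_i\cup f(K_i)$, and let $\Gamma$ be the 1-skeleton. Perturb $f$ so that $A=\Gamma\cap f(\Gamma)$ is finite and contains no vertex of $\Gamma$. Next choose a small diffeomorphism $w$ that preserves $\Gamma$ and slides the points of $A$ along their edges, off the finite set $f^{-1}(A)$. For $f_1=w\circ f$, the sets
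\[
\Gamma\cap f_1(\Gamma)=w(A)\qquad\text{and}\qquad\Gamma\cap f_1^{-1}(\Gamma)=f^{-1}(A)
\]
are disjoint. So for each $z\in K_i$, one of the points $f_1^{-1}(z)$, $z$, $f_1(z)$ lies in an open triangle.

After doing this for each $i$, every orbit meets an open triangle. By the compactness of $M$, we can choose a closed disk in each open triangle so that every orbit meets one of these disks. Finitely many disjoint closed disks in the connected surface $L_i$ lie in a single closed disk $C_i$.
\end{proof}

\subsection{Proof of the Characterization Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (1) holds, then $\F$ forces closed orbits by Theorem~\ref{thm:forcing}. The same is true if (2) holds, because a flow transverse to $\F$ is transverse to every $C^0$-close foliation.

Suppose that neither condition holds. We construct a $C^1$ aperiodic transverse flow. Note that $\F$ has no Reeb component, since the interior of one would give (1).

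By Observation~\ref{obs} and Theorem~\ref{thm:cc}, for any smooth transverse flow $\phi$ there is a closed finite union of leaves $Z$ meeting every orbit. Choose the pair $(\phi,Z)$ so that $Z$ has as few leaves as possible. Let $F_1,\dots,F_m$ be the leaves of $Z$ that lie in the closure of no other leaf of $Z$. Every leaf of $Z$ lies in the closure of some $F_i$, so every orbit meets some $F_i$. Each $Z\setminus F_i$ is closed, and by minimality it misses some orbit. By Lemma~\ref{lem:minimal}, the $F_i$ are the fibers of disjoint mapping torus regions $U_i$.

No $U_i$ is fibered. Otherwise it would be locally top-depth, and hence a product, since (1) fails. Lemma~\ref{lem:product} would then give a flow that crosses $U_i$ and is unchanged outside $U_i$. An orbit of this flow that meets $U_i$ also meets $\overline{U_i}\setminus U_i\subset Z\setminus F_i$. The other orbits are orbits of $\phi$ missing $F_i$, so they too meet $Z\setminus F_i$. By Observation~\ref{obs} this persists when the flow is smoothed, which contradicts minimality.

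So each $U_i$ contains a shallow region $W_i$, with fiber $L_i$. An orbit meeting $F_i$ meets every leaf of $U_i$, so every orbit meets some $L_i$. Perturb $\phi$ by Lemma~\ref{lem:disks}, so that every orbit meets one of the disks $C_i\subset L_i$. The regions $W_i$ remain shallow. Since (2) fails, Proposition~\ref{prop:approx} shows that their junctures do not connect. Apply Proposition~\ref{prop:plug} to each pair $(W_i,C_i)$. The flow boxes $P_i$ are disjoint, and we obtain a $C^1$ flow $\phi'$ transverse to $\F$.

Suppose $\phi'$ has a closed orbit. By (a) it lies in no $P_i$, so it leaves each box that it enters. By (b), we can replace each passage through a box by a segment of $\phi$, and so obtain a closed orbit of $\phi$ with the same entry points. This orbit meets some $C_i$. By (c), the forward $\phi'$-orbit of one of its entry points never leaves $P_i$, which is a contradiction. Hence $\phi'$ is aperiodic.
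\end{proof}

\begin{thebibliography}{LMT23}
\small

\bibitem[Buc24]{Buc} E. Buckminster, \emph{Periodic points of endperiodic maps}, arXiv:2409.05963.

\bibitem[BR26]{BR} E. Buckminster and A. Rosevear, \emph{Foliations forcing closed orbits}, arXiv:2610.10558.

\bibitem[CaC00]{CaCo} A. Candel and L. Conlon, \emph{Foliations I}, Grad. Stud. Math. 23, Amer. Math. Soc., 2000.

\bibitem[CC81]{CC81} J. Cantwell and L. Conlon, \emph{Poincar\'e--Bendixson theory for leaves of codimension one}, Trans. Amer. Math. Soc. 265 (1981), 181--209.

\bibitem[CC88]{CC88} J. Cantwell and L. Conlon, \emph{Smoothability of proper foliations}, Ann. Inst. Fourier 38 (1988), no.~3, 219--244.

\bibitem[CC98]{CC99} J. Cantwell and L. Conlon, \emph{Foliation cones}, arXiv:math/9809105.

\bibitem[CCF21]{CCF} J. Cantwell, L. Conlon and S. R. Fenley, \emph{Endperiodic automorphisms of surfaces and foliations}, Ergodic Theory Dynam. Systems 41 (2021), 66--212.

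\bibitem[Dip78]{Dip} P. R. Dippolito, \emph{Codimension one foliations of closed manifolds}, Ann. of Math. 107 (1978), 403--453.

\bibitem[Eps66]{Eps} D. B. A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Univ. Press, 2012.

\bibitem[FR00]{FR} J. Franks and D. Richeson, \emph{Shift equivalence and the Conley index}, Trans. Amer. Math. Soc. 352 (2000), 3305--3322.

\bibitem[FK12]{FK} S. Friedl and T. Kim, \emph{Taut sutured manifolds and twisted homology}, arXiv:1209.0254.

\bibitem[Ful53]{Ful} F. B. Fuller, \emph{The existence of periodic points}, Ann. of Math. 57 (1953), 229--230.

\bibitem[Gab87]{Gab} D. Gabai, \emph{Foliations and the topology of 3-manifolds. II}, J. Differential Geom. 26 (1987), 461--478.

\bibitem[Goo75]{Goo} S. E. Goodman, \emph{Closed leaves in foliations of codimension one}, Comment. Math. Helv. 50 (1975), 383--388.

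\bibitem[HH83]{HH} G. Hector and U. Hirsch, \emph{Introduction to the Geometry of Foliations, Part B}, Vieweg, 1983.

\bibitem[Hem76]{Hem76} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Stud. 86, Princeton Univ. Press, 1976.

\bibitem[Hem87]{Hem87} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in Combinatorial Group Theory and Topology, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

\bibitem[KH95]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem[KR19]{KR} W. H. Kazez and R. Roberts, \emph{$C^{1,0}$ foliation theory}, Algebr. Geom. Topol. 19 (2019), 2763--2794.

\bibitem[LMT23]{LMT} M. P. Landry, Y. N. Minsky and S. J. Taylor, \emph{Endperiodic maps via pseudo-Anosov flows}, arXiv:2304.10620.

\bibitem[LN91]{LN} D. D. Long and G. A. Niblo, \emph{Subgroup separability and 3-manifold groups}, Math. Z. 207 (1991), 209--215.

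\bibitem[Nov65]{Nov} S. P. Novikov, \emph{Topology of foliations}, Trudy Moskov. Mat. Obshch. 14 (1965), 248--278.

\bibitem[Sch74]{Sch} P. A. Schweitzer, \emph{Counterexamples to the Seifert conjecture and opening closed leaves of foliations}, Ann. of Math. 100 (1974), 386--400.

\bibitem[Sol82]{Sol} V. V. Solodov, \emph{Components of topological foliations}, Mat. Sb. 119 (1982), 340--354.

\bibitem[Wil66]{Wil} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\end{thebibliography}

\end{document}
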